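\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ssql}{ssql}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\imto}{\looparrowright}
\newcommand{\grp}[1]{\langle #1 \rangle}

\title{Negative surface curvature and hyperbolicity:\\ diagrammatically reducible and one-relator complexes}
\author{Claude}
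\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite $2$-complex. Wilton defined its maximal surface curvature $\sigma_+(X)$, a computable invariant, and conjectured that $\pi_1(X)$ is hyperbolic whenever $\sigma_+(X)<0$. We prove the conjecture for all diagrammatically reducible complexes, all complexes of non-positive irreducible curvature, and all one-relator complexes. In particular, a one-relator group is hyperbolic unless the stable square length of its relator is exactly $1$. The proof builds surfaces from matchings, as in the theory of word measures on unitary groups, and finds the matchings by Edmonds' theorem.

For complexes whose edges have valence at most three, we prove both this conjecture and its companion on asphericity. The two conjectures remain open for arbitrary complexes.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

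\section{Introduction}

Let $X$ be a finite connected $2$-complex. We regard it as a finite graph $\Om$ together with an immersion $w:S\imto\Om$, where $S$ is a union of combinatorial circles, one for each face. Maps of graphs send vertices to vertices and edges to edges. Write $F=\pi_1(\Om)$ and $R=\ker(F\to\pi_1(X))$. A \emph{face element} is an element of $F$ that is freely homotopic to a circle of $S$, with either orientation. Thus the face elements are the conjugates of the relators and of their inverses, and they generate $R$.

In \cite{Wil}, Wilton proposed to measure the curvature of $X$ by the surfaces that map to it. We recall his definitions in the form we shall use.

\begin{define}
A \emph{complex over $X$} is a commutative diagram of finite graphs
$$
\xymatrix{P\ar[r]^{\sigma}\ar[d]_{\lambda}&S\ar[d]^{w}\\ \Ga\ar[r]^{f}&\Om}
$$
in which $P$ is a non-empty union of circles, each covering a circle of $S$. The circles of $P$ are its \emph{faces}. It is \emph{unbranched} if they all have degree $1$. Its \emph{area} is the sum of the degrees of its faces, and its \emph{total curvature} is
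$$
\tau=\chi(\Ga)+\Area .
$$
\end{define}

For an unbranched complex, $\tau$ is the Euler characteristic of the $2$-complex obtained by attaching disks to $\Ga$ along $P$.

\begin{define}
A \emph{null path} is a path, possibly constant, whose image in $\Om$ is a null-homotopic loop. A \emph{collision} is a pair of distinct vertices $p,p'$ of $P$ such that $\sigma(p)=\sigma(p')$ and a null path joins $\lambda(p)$ to $\lambda(p')$. A complex over $X$ is \emph{essential} if it has no collisions and $f$ is $\pi_1$-injective on each component.
\end{define}

Stallings folding identifies two vertices exactly when a null path joins them. So a complex is essential exactly when folding it is a homotopy equivalence of graphs that identifies no faces, which is the definition in \cite{Wil}.

\begin{define}
A complex over $X$ is a \emph{surface} if the link of every vertex of $\Ga$ is a circle. In particular, $\lambda$ is then two-to-one on edges.

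A complex over $X$ is \emph{irreducible} if $\Ga$ is a connected core graph, $\pi_1(\Ga)$ has no non-trivial free splitting in which every face is conjugate into a factor, and it is not the case that there is a single face and this face generates $\pi_1(\Ga)$.

The \emph{maximal surface curvature} $\sigma_+(X)$ is the supremum of $\tau/\Area$ over the connected essential surfaces over $X$. The \emph{maximal irreducible curvature} $\rho_+(X)$ is the supremum over the essential irreducible complexes. The supremum of the empty set is $-\infty$.
\end{define}

This description of irreducibility agrees with Wilton's by Whitehead's lemma; see \cite[Section 4]{Wil}. Both invariants are rational (when finite) and computable \cite{WilRat}. Wilton made the following conjectures \cite[Conjectures 12.12 and 12.10]{Wil}.

\begin{con}\label{con:hyp}
If $\sigma_+(X)<0$, then $\pi_1(X)$ is hyperbolic.
\end{con}

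\begin{con}\label{con:asph}
If $\sigma_+(X)\le 0$, then $X$ is aspherical.
\end{con}

Locally CAT$(-1)$ complexes and $C(7)$ complexes have $\sigma_+<0$ \cite[Theorem B]{Wil}, so Conjecture \ref{con:hyp} would unify the classical criteria for hyperbolicity. Those criteria control every reduced van Kampen diagram. The number $\sigma_+$ controls only essential surfaces, and a diagram of least area need not be essential.

\subsection{Main results}

Recall that $X$ is \emph{diagrammatically reducible} if it admits no reduced spherical diagram.

\begin{thm}\label{thm:main}
Suppose that $\sigma_+(X)<0$ and that one of the following holds:
\begin{enumerate}
\item $X$ is diagrammatically reducible;
\item $\rho_+(X)\le0$;
\item $X$ has a single face.
\end{enumerate}
Then $\pi_1(X)$ is hyperbolic.
\end{thm}

We deduce this from an inequality which needs no assumption beyond the curvature bound. For $\gamma\in F$, let $|\gamma|$ be the length of the immersed loop in $\Om$ that represents its conjugacy class.

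\begin{thm}\label{thm:ineq}
Let $\kappa$ be a real number with $\sigma_+(X)\le\kappa\le0$. There is a constant $K=K(X,\kappa)$ with the following property. Let $H\le F$ be freely generated by face elements $c_1,\dots,c_k$, and let $1\ne\gamma\in H$. Then $H$ has a basis $a_1,\dots,a_k$, with $a_i$ conjugate to $c_i$ in $H$, such that
$$
\max_i m_i+|\kappa|\sum_i m_i\le K|\gamma|,
$$
where $m_i$ is the number of letters $a_i^{\pm1}$ in the cyclically reduced word for $\gamma$.
\end{thm}

A simpler argument treats another class of complexes, and for these it also gives asphericity. The \emph{valence} of an edge of $\Om$ is the number of edges of $S$ above it.

\begin{thm}\label{thm:cubic}
Conjectures \ref{con:hyp} and \ref{con:asph} hold for every $X$ whose edges have valence at most $3$.
\end{thm}

We do not prove either conjecture for arbitrary $X$. For Conjecture \ref{con:hyp}, the following corollary isolates what is missing.

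\begin{cor}\label{cor:reduction}
If Conjecture \ref{con:hyp} is false, then there is a finite, irreducible, simply connected $2$-complex $Y$ with $\sigma_+(Y)<0$.
\end{cor}

\begin{remark}
Irreducible simply connected complexes do exist. One example is the presentation complex of $\grp{a,b\mid b,\,bab^{-1}a^{-2}}$, studied in \cite{BM}. We know of none with $\sigma_+\le0$.
\end{remark}

\subsection{One-relator groups}

Let $X_r$ be the presentation complex of $G_r=F/\grp{\!\grp{r}\!}$, where $r\neq1$ is cyclically reduced. Puder and Shomroni \cite{PS} call $\ssql(r)=1-\sigma_+(X_r)$ the \emph{stable square length} of $r$. They conjecture that it governs the decay of stable characters of $U(n)$ under the word measure of $r$. If $r$ is not a proper power, then $\ssql(r)\ge1$, by the $w$-cycles theorem of Helfer--Wise and Louder--Wilton \cite{HW,LWstack}; see \cite[Theorems A and B]{Wil}. If $r$ is a proper power, then $G_r$ is hyperbolic by Newman's spelling theorem \cite{New}. Theorem \ref{thm:main} therefore gives:

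\begin{cor}\label{cor:ssql}
If $\ssql(r)\ne1$, then $G_r$ is hyperbolic.
\end{cor}

The case $\kappa=0$ of Theorem \ref{thm:ineq} applies to every torsion-free one-relator group, however large its Dehn function is. Recall that when $r$ is not a proper power, the relation module $R/[R,R]$ is a free $\ZZ G_r$-module on the class of $r$.

\begin{cor}\label{cor:coeff}
Suppose $r$ is not a proper power. There is a constant $K$ such that, for every $\gamma\in R$, all coefficients of the class of $\gamma$ in $R/[R,R]\cong\ZZ G_r$ have absolute value at most $K|\gamma|$.
\end{cor}

\subsection{Related work}

Our starting point is Brodsky's analysis \cite{Bro} of the admissible surfaces of Magee and Puder \cite{MP}. We take three ideas from it. A surface can be studied over the rose of a subgroup, in a basis adapted to its boundary, where it is described by matchings of letters. Bounds on Euler characteristic apply once forbidden matchings are absent. A forbidden matching can be removed by cutting along an arc.

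Linear programming for surfaces over free groups goes back to Calegari \cite{CalRat}. The system in Section \ref{sec:lp} is an oriented version of those in \cite{WilEss,LWunif}. Kim and Oum \cite{KO} used Edmonds' theorem to build surfaces from words with a regular Whitehead graph. Our Whitehead graphs need not be regular. The new point is that the faces $a_i$ supply the edges needed to make them regular, and that Edmonds' condition then says that no partial conjugation shortens the word.

Linton proved that one-relator groups with negative immersions are hyperbolic \cite{Lin}, and later that they are locally quasiconvex \cite{LinQC}. These groups have $\rho_+<0$ \cite{LWunif}, and hence $\sigma_+<0$, so Corollary \ref{cor:ssql} extends the first of these results. Unlike negative immersions, the condition $\ssql(r)>1$ also holds for non-free two-generator groups, such as those with a $C(7)$ relator. A recent preprint \cite{OAI} proves Gersten's conjecture that one-relator groups without Baumslag--Solitar subgroups are hyperbolic. We do not use it, and it does not concern complexes with several faces. To our knowledge, Conjecture \ref{con:hyp} was not previously known for either of the first two classes in Theorem \ref{thm:main}.

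\subsection{Structure of the paper}

Section \ref{sec:overview} outlines the argument, and Section \ref{sec:review} collects the results we quote. Section \ref{sec:lp} extends the curvature bound to surfaces with extra boundary. Section \ref{sec:cut} proves Theorem \ref{thm:cubic}. Independently of it, Section \ref{sec:match} proves Theorem \ref{thm:ineq}. Section \ref{sec:hyp} deduces Theorem \ref{thm:main} and Corollaries \ref{cor:reduction} and \ref{cor:coeff}.

\section{Overview of the proof}\label{sec:overview}

Given a null-homotopic loop $\gamma$, we want to write it as a product of $O(|\gamma|)$ face elements.

We first show that a bound $\sigma_+(X)\le\kappa$ has a local certificate. It therefore survives, up to an error term, when a surface has some boundary that does not run along faces. If an orientable surface $\Si$ has face boundary of area $A$ without collisions, and the rest of its boundary covers $\gamma$ with degree $N$, then
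\begin{equation}\label{eq:overview}
\chi(\Si)+A\le \kappa A+KN|\gamma| .
\end{equation}
It remains to find such a surface with $\chi(\Si)+A\ge0$, for which $A/N$ bounds the area of $\gamma$.

The obvious candidate is a van Kampen diagram with its faces removed. A collision along an embedded arc can be cut away, as in \cite{Bro}. In valence at most three this is enough. In general a null path may cross itself. One can pass to a cover in which it is embedded, but the faces then become branched, and cancelling two faces of large degree loses curvature.

So we use a different surface. Suppose $\gamma$ is a word $u$ in free face elements $a_1,\dots,a_k$. We take $N$ copies of $u$, and match every letter with a letter on a boundary circle that reads a power of some $a_i$. The resulting graph has $A$ edges, so $\chi+A$ is its number of vertices, which is positive. If the graph immerses in the rose on the $a_i$, the surface is $\pi_1$-injective and has no collisions. Edmonds' theorem shows that this can be arranged once the $a_i$ have been conjugated so as to make $u$ as short as possible.

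The extra hypotheses of Theorem \ref{thm:main} enter only at the end, to provide the free face elements.

\section{A review of surfaces and matchings}\label{sec:review}

Let $(\Ga,P)$ be a surface over $X$. The mapping cylinder $\Si$ of $\lambda$ is a compact surface with boundary $P$. It retracts onto $\Ga$, and we also write $f$ for the induced map $\Si\to\Om$. It is orientable exactly when the circles of $P$ can be oriented so that each edge of $\Ga$ is traversed once in each direction. Since $P$ has as many edges as vertices,
\begin{equation}\label{eq:chi}
\chi(\Si)=\chi(\Ga)=|V(\Ga)|-\tfrac12|V(P)| .
\end{equation}
Since $P$ immerses in $\Om$, at least two vertices of $P$ lie above each vertex of $\Ga$.

Conversely, topological surfaces can be put in this form, by an argument of Culler \cite{Cul}.

\begin{lemma}\label{lem:culler}
Let $\Si$ be a compact connected surface with non-empty boundary $P$, and let $f:\Si\to\Om$ restrict to an immersion of graphs on $P$. Suppose that every simple closed curve with null-homotopic image bounds a disk. Then, after a homotopy of $f$ relative to $P$, the surface $\Si$ is the mapping cylinder of a map of graphs $P\to\Ga$, and $f$ is induced by a map of graphs $\Ga\to\Om$.
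\end{lemma}

\begin{proof}
Make $f$ transverse to the midpoints of the edges of $\Om$. Closed curves in the preimage bound disks, and can be removed because $\pi_2(\Om)=0$. The remaining arcs cut $\Si$ into regions that map into contractible sets. By the hypothesis, these regions are disks. Let $\Ga$ be the graph dual to the arcs.
\end{proof}

The next lemma will rule out collisions.

\begin{lemma}\label{lem:periph}
Let $\Si$ be a compact connected oriented surface, and let $f:\Si\to\Om$ be $\pi_1$-injective and an immersion on $\partial\Si$. Let $p\ne p'$ be vertices of $\partial\Si$ joined by a null path. Let $b,b'$ be the oriented boundary loops based at $p,p'$, and suppose that $f(b)^m=f(b')^{m'}$ for non-zero integers $m,m'$. Then $\Si$ is an annulus, $p$ and $p'$ lie on different boundary circles, and $mm'<0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the null path. Injectivity gives $b^m=\alpha (b')^{m'}\alpha^{-1}$. The path $\alpha$ is not homotopic into $\partial\Si$ relative to its endpoints, since a reduced path in $\partial\Si$ from $p$ to $p'$ maps to a non-trivial reduced path. If $\chi(\Si)<0$, the boundary subgroups form a malnormal family, which contradicts this. The surface is not a disk, because its boundary is immersed. So it is an annulus, and $p,p'$ lie on different circles. These circles are oppositely oriented, so $mm'<0$.
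\end{proof}

We quote four theorems.

\begin{thm}[Calegari; {\cite{CalRat} and \cite[Lemma 2.7]{CalSurf}}]\label{thm:cal}
Let $P\imto\Delta$ be an immersion of finitely many oriented circles in a finite connected graph. Consider compact oriented surfaces $\Si'$ without closed components, with a map to $\Delta$ whose restriction to $\partial\Si'$ factors through an orientation-preserving covering $\partial\Si'\to P$ of constant degree $n\ge1$. If such surfaces exist, then $\chi(\Si')/n$ attains its maximum, and a maximizer is $\pi_1$-injective on each component.
\end{thm}

\begin{thm}[Edmonds \cite{Edm}]\label{thm:edm}
Give non-negative weights to the edges of a finite loopless multigraph. Suppose the edges at each vertex have total weight $1$, and the edges leaving each vertex set of odd size have total weight at least $1$. Then the weight function is a convex combination of indicator functions of perfect matchings.
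\end{thm}

\begin{thm}[Cohen--Lyndon \cite{CL}]\label{thm:CL}
Let $1\ne r\in F$, with normal closure $R$ and centralizer $C$. Then $R$ has a basis $\{trt^{-1}\}$, where $t$ runs over a transversal of $RC$ in $F$.
\end{thm}

\begin{thm}[Corson--Trace \cite{CT}]\label{thm:corson}
If $X$ is diagrammatically reducible, then every finite subcomplex of its universal cover $\widetilde X$ collapses to a graph.
\end{thm}

\section{Surfaces with extra boundary}\label{sec:lp}

Throughout this section, $\kappa$ is a real number with $\sigma_+(X)\le\kappa\le0$.

\subsection{Orientable surfaces without collisions}

Injectivity on $\pi_1$ is hard to preserve when a surface is cut up and reassembled. For orientable surfaces we can do without it.

\begin{prop}\label{prop:orient}
Every orientable surface over $X$ without collisions satisfies $\tau\le\kappa\cdot\Area$.
\end{prop}

\begin{proof}
We may assume that the surface $(\Ga,P)$ is connected. Orient it, and fold $f$ as $\Ga\to\bG\imto\Om$. As there are no collisions, the map $V(P)\to V(\bG)\times V(S)$ is injective. Apply Theorem \ref{thm:cal} to $P\imto\bG$, and let $\Si'$ be a maximizer, of degree $n$. The original surface is a competitor of degree $1$, so $\chi(\Si')\ge n\chi(\Ga)$.

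Each component of $\Si'$ maps $\pi_1$-injectively to $\Om$. By Lemma \ref{lem:culler} it is a surface over $X$, and the total area is $n\cdot\Area(\Ga,P)$. Suppose that $p,p'$ is a collision in $\Si'$. A null path in the immersed graph $\bG$ is closed, so $p$ and $p'$ have the same image in $\bG$. They also have the same image in $S$, and hence in $P$. The oriented boundary loops at $p$ and $p'$ therefore map to positive powers of one loop. This contradicts Lemma \ref{lem:periph}.

So every component of $\Si'$ is essential, and
$$
n\,\tau(\Ga,P)\le\tau(\Si')\le\kappa\, n\cdot\Area(\Ga,P). \qedhere
$$
\end{proof}

\subsection{A local certificate}

A \emph{tile} $t$ consists of:
\begin{itemize}
\item a vertex of $\Om$, and a non-empty set $C$ of vertices of $S$ above it;
\item for each $c\in C$, a direction of travel through $c$;
\item a perfect matching of the half-edges of $S$ at $C$, in which each pair consists of an incoming and an outgoing half-edge above the same half-edge of $\Om$.
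\end{itemize}
There are finitely many tiles. Following the directions and the matching arranges $C$ in cycles; let $v(t)$ be their number. Let $\ell(c)$ be the length of the circle of $S$ containing $c$, and set
$$
\varphi(t)=v(t)-\frac{|C|}{2}+(1-\kappa)\sum_{c\in C}\frac1{\ell(c)} .
$$
We extend $\varphi$ linearly to vectors $x=(x_t)$ indexed by the tiles.

Let $e$ be an edge of $\Om$. A \emph{pattern} on $e$ is a non-empty set of edges of $S$ above $e$, each with a direction, together with a perfect matching of this set. A tile \emph{shows} a pattern at each half-edge of $\Om$ above which it has half-edges. For every edge $e$ and every pattern on it, consider the linear form
$$
\sum\{x_t: t\text{ shows the pattern at the initial end of }e\}-\sum\{x_t: t\text{ shows it at the terminal end of }e\}.
$$
Let $B$ be the matrix of these forms.

\begin{lemma}\label{lem:farkas}
There is a constant $K_0$ such that $\varphi(x)\le K_0\|Bx\|_1$ for all $x\ge0$.
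\end{lemma}

\begin{proof}
Suppose first that $x\ge0$ is integral and non-zero, with $Bx=0$. Take $x_t$ copies of each tile $t$ as the vertices of a graph $\bG$. For each edge $e$ and each pattern on it, choose a bijection between the copies showing it at the two ends of $e$, and join corresponding copies by an edge above $e$. A tile shows at most one pattern at each half-edge, so $\bG\to\Om$ is an immersion.

Let $P$ have a vertex $(y,c)$ for each vertex $y$ of $\bG$ and each $c$ in its tile. Give it an edge $(\bar e,s)$ for each edge $\bar e$ of $\bG$ and each $s$ in its pattern. The projection $P\to S$ is locally bijective, and the directions orient $P$. Identify the matched edges of $P$ to obtain a graph $\Ga$, which maps to $\bG$. The vertices of $\Ga$ are the cycles of the tiles, and their links are circles. So $(\Ga,P)$ is an orientable surface over $X$.

This surface has no collisions, since $\bG$ is immersed and $V(P)$ is a subset of $V(\bG)\times V(S)$. By \eqref{eq:chi} and Proposition \ref{prop:orient},
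$$
\varphi(x)=\tau-\kappa\cdot\Area\le0 .
$$
The cone $\{x\ge0,\ Bx=0\}$ is rational, so $\varphi\le0$ on all of it. By Farkas' lemma there is a vector $z$ with $\varphi(x)\le z\cdot Bx$ for all $x\ge0$. Take $K_0=\|z\|_\infty$.
\end{proof}

For an immersed loop $\gamma$ in $\Om$, let $X_\gamma$ be $X$ with one more face attached along $\gamma$. For a surface over $X_\gamma$, write $P=P_X\sqcup P_\gamma$, where $P_\gamma$ lies above the new face. The following is the precise form of \eqref{eq:overview}.

\begin{prop}\label{prop:relative}
There is a constant $K=K(X,\kappa)$ with the following property. Let $(\Ga,P)$ be an orientable surface over some $X_\gamma$. Let $A$ and $N$ be the total degrees of $P_X$ and $P_\gamma$. Suppose $f$ factors through a surjection $\Ga\to\bG$ such that
\begin{enumerate}
\item[(a)] the map $V(P_X)\to V(\bG)\times V(S)$ is injective, and
\item[(b)] $\bG\to\Om$ is locally injective at every vertex outside the image of $P_\gamma$.
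\end{enumerate}
Then $\chi(\Ga)+(1-\kappa)A\le KN|\gamma|$.
\end{prop}

\begin{proof}
Put $L=|V(S)|$ and $b=|V(P_\gamma)|=N|\gamma|$. Call a vertex of $\bG$ \emph{marked} if it lies in the image of $P_\gamma$. There are at most $b$ marked vertices. By (a), at most $Lb$ vertices of $P_X$ lie above them, and hence at most $(L+1)b$ vertices of $P$.

Orient the surface. By (a), the vertices of $P$ above an unmarked vertex $y$ define a tile. Its cycles are the vertices of $\Ga$ above $y$. Let $x$ count the tiles obtained in this way.

By (b), an edge of $\bG$ with two unmarked ends gives the same pattern at both ends, and so contributes nothing to $Bx$. Any other edge contributes at most $1$ to $\|Bx\|_1$, and is the image of an edge of $P$ with an end above a marked vertex. Hence $\|Bx\|_1\le2(L+1)b$.

Use \eqref{eq:chi} and $A=\sum_{p\in V(P_X)}1/\ell(\sigma(p))$ to write $\chi(\Ga)+(1-\kappa)A$ as a sum over the vertices of $\bG$. The unmarked vertices contribute $\varphi(x)$. The marked vertices contribute at most $Lb$ to $A$. They contribute at most $0$ to $\chi(\Ga)$, since each vertex of $\Ga$ has at least two vertices of $P$ above it. By Lemma \ref{lem:farkas}, we may take
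$$
K=2(L+1)K_0+(1-\kappa)L. \qedhere
$$
\end{proof}

\section{The cutting method}\label{sec:cut}

In this section we prove Theorem \ref{thm:cubic}. The surgery is Brodsky's removal of forbidden matchings \cite{Bro}, performed at a vertex instead of an edge.

Let $\gamma$ be an immersed loop that is null-homotopic in $X$. A \emph{diagram for $\gamma$} is a compact connected oriented planar surface $\Si$ with a map to $\Om$, such that one boundary circle maps by $\gamma$, and each of the others maps through a given covering of a circle of $S$. We call the latter \emph{face circles}. Diagrams exist by van Kampen's lemma. If the face circles have total degree $A$, then $\gamma$ is a product of $A$ face elements.

A \emph{spherical diagram} is defined in the same way, with face circles only. Its fundamental group is generated by boundary loops, so it lifts to $\widetilde X$. Each face circle then covers the boundary of a $2$-cell of $\widetilde X$. The sum of these cells, with their signed degrees, is a $2$-cycle, well defined up to deck transformations. If $X$ is not aspherical, there is a spherical diagram whose cycle is non-zero. To obtain one, make a homotopically non-trivial sphere transverse to the centres of the faces, remove small disks around their preimages, and push the rest into $\Om$. The cycle is non-zero by the Hurewicz theorem.

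Call a diagram \emph{minimal} if it has the fewest face circles, either among the diagrams for $\gamma$ or among the spherical diagrams with non-zero cycle.

\begin{lemma}\label{lem:minimal}
After a homotopy, a minimal diagram is a surface $(\Ga,P)$ over $X_\gamma$, or over $X$ in the spherical case, for which $V(P_X)\to V(\Ga)\times V(S)$ is injective.
\end{lemma}

\begin{proof}
Suppose a simple closed curve has null-homotopic image and bounds no disk. Cut along it and cap both sides. This gives two planar surfaces, each containing a boundary circle of $\Si$. In the spherical case their cycles add up to that of $\Si$. The piece containing $\gamma$, or a piece with non-zero cycle, has fewer face circles. This contradicts minimality, so Lemma \ref{lem:culler} applies.

Now suppose that distinct vertices $p,p'$ of $P_X$ have the same image in $\Ga$ and in $S$. They are joined by an embedded arc in $\Si$ on which $f$ is constant. Cut along this arc. Since $\sigma(p)=\sigma(p')$, the new boundary circles map to $\Om$ through $S$. In the spherical case, the circles through $p$ and $p'$ lie on the same $2$-cell of $\widetilde X$, so the total cycle is unchanged.

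If $p$ and $p'$ lie on different circles, these merge into one. Its map to $S$ is homotopic to a covering or to a constant, and in the second case we cap it off. The number of face circles drops.

If they lie on the same circle, then $\Si$ falls into two pieces, and the total number of face circles grows by one. Both new circles cover a circle of $S$, so neither piece is a disk. A piece that does not contain $\gamma$ thus has at least two face circles. Hence the piece containing $\gamma$, or a piece with non-zero cycle, has fewer face circles than $\Si$.

Both cases contradict minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $(\Ga,P)$ be a minimal diagram, as in Lemma \ref{lem:minimal}. Let it have $n$ face circles, of total degree $A\ge n$.

Consider a vertex of $\Ga$ outside the image of $P_\gamma$. If two half-edges at this vertex had the same image in $\Om$, then four half-edges of $P_X$ would lie above them. By the lemma, these four have distinct images in $S$. This is impossible in valence at most $3$. So $f$ is locally injective at the vertex.

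Suppose $X$ is not aspherical, and take the diagram to be spherical. Then $f$ is an immersion, so the surface is essential by the lemma. Its total curvature is $2-n+A\ge2$. Hence $\sigma_+(X)>0$, which proves Conjecture \ref{con:asph} for $X$.

Suppose instead that $\sigma_+(X)\le\kappa<0$, and take a diagram for $\gamma$. Proposition \ref{prop:relative} applies with $\bG=\Ga$ and $N=1$. Since $\chi(\Ga)+A=1-n+A>0$, it gives $|\kappa|A\le K|\gamma|$. This is a linear isoperimetric inequality, so $\pi_1(X)$ is hyperbolic \cite[Chapter III.$\Gamma$.2]{BH}.
\end{proof}

\section{Surfaces from perfect matchings}\label{sec:match}

In this section we prove Theorem \ref{thm:ineq}. Let $H$, $c_1,\dots,c_k$ and $\gamma$ be as in its statement. Among the bases $a_1,\dots,a_k$ of $H$ with $a_i$ conjugate to $c_i$ in $H$, choose one for which the cyclically reduced word $u$ representing $\gamma$ is shortest. Write $m=\sum_i m_i$ for the length of $u$.

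Let $\Delta$ be the rose with petals $a_1,\dots,a_k$, and let $S_u\imto\Delta$ be the circle that reads $u$.

\subsection{Alternating cycles in the Whitehead graph}

The \emph{Whitehead graph} $W$ of $u$ has as vertices the half-edges $a_i^+,a_i^-$ of $\Delta$. It has one edge for each vertex of $S_u$, joining the images of the two half-edges there. It has no loops, because $u$ is cyclically reduced. Both $a_i^+$ and $a_i^-$ have degree $m_i$. We say that a vertex set $U$ \emph{splits} $i$ if it contains exactly one of $a_i^+,a_i^-$.

\begin{lemma}\label{lem:cut}
If $U$ splits $i$ and no other index, then at least $m_i$ edges of $W$ leave $U$.
\end{lemma}

\begin{proof}
Consider the Whitehead automorphism determined by $U$ and by the letter $a_i^{\pm1}$ that it contains. As $U$ splits no other index, this automorphism conjugates by $a_i^{\pm1}$ each $a_j$ with $a_j^+,a_j^-\in U$, and fixes the remaining generators. It changes the cyclic length of $u$ by the number of edges leaving $U$, minus $m_i$ \cite[Proposition I.4.16]{LS}. By our choice of basis, the change is non-negative.
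\end{proof}

Form $W^+$ from $W$ by adding, for each $i$, a new edge $d_i$ from $a_i^+$ to $a_i^-$. An \emph{alternating cycle} is an embedded cycle in $W^+$ whose edges lie alternately in $W$ and in $D=\{d_1,\dots,d_k\}$. Cycles of length two are allowed.

\begin{lemma}\label{lem:cycles}
There are an integer $N\ge1$ and a finite list of alternating cycles, with repetitions allowed, such that each edge of $W$ lies in exactly $N$ of them, and each $d_i$ lies in exactly $Nm_i$ of them.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(2m)$. Give weight $\varepsilon$ to each edge of $W$, and weight $1-\varepsilon m_i\ge\frac12$ to $d_i$. The edges at each vertex then have total weight $1$.

A vertex set $U$ of odd size splits an odd number of indices. If it splits at least three, the weight leaving it is at least $\frac32$. If it splits only $i$, then by Lemma \ref{lem:cut} the weight leaving it is at least
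$$
\varepsilon m_i+(1-\varepsilon m_i)=1 .
$$
So Theorem \ref{thm:edm} applies. The weights are rational, so the convex combination can be taken rational. Clearing denominators gives a list of perfect matchings of $W^+$ in which all edges of $W$ occur the same number $N\ge1$ of times.

The set $D$ is also a perfect matching. For each $M$ in the list, the symmetric difference $M\triangle D$ is therefore a disjoint union of alternating cycles, and it has the same edges in $W$ as $M$. Take all these cycles. Each edge of $W$ lies in $N$ of them. A cycle contains $d_i$ exactly when it passes through $a_i^+$, and in that case it contains exactly one of the $m_i$ edges of $W$ at $a_i^+$. So $d_i$ lies in $Nm_i$ cycles.
\end{proof}

\subsection{Assembling the surface}

Let $Z$ be the $2$-complex with $1$-skeleton $\Delta$ and faces $a_1,\dots,a_k,u$. The link of its vertex is $W^+$.

\begin{prop}\label{prop:surface}
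There are an integer $N\ge1$ and an orientable surface $(\Ga,P)$ over $Z$ such that:
\begin{enumerate}
\item $\Ga\to\Delta$ is an immersion;
\item each edge of $\Ga$ has one side above the face $u$ and the other above a face $a_i$;
\item $P$ has degree $N$ above $u$ and degree $Nm_i$ above $a_i$;
\item $\chi(\Ga)+Nm\ge N\max_i m_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Take one vertex of $\Ga$ for each cycle in the list of Lemma \ref{lem:cycles}. Give it one half-edge for each vertex $a_i^\pm$ of that cycle. At $a_i^\pm$ the cycle uses one edge of $W$, and this singles out a half-edge of $S_u$ above $a_i^\pm$. We use it as a label for the half-edge of $\Ga$.

Every half-edge of $S_u$ occurs as a label exactly $N$ times. For each edge $s$ of $S_u$, choose a bijection between the half-edges labelled by its two ends, and join corresponding pairs to form $N$ edges of $\Ga$. The cycles are embedded, so $\Ga\to\Delta$ is an immersion.

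Above each edge of $\Ga$ coming from $s$, place a copy of $s$ and a copy of the single edge of the face $a_i$, where $a_i$ is the petal below $s$. At each vertex of $\Ga$, connect these copies as its cycle prescribes. An edge of $W$ connects copies of two consecutive edges of $S_u$. The edge $d_i$ connects the copies of the face $a_i$ that enter and leave the vertex. This produces a union of circles $P$ covering the faces of $Z$. The link of each vertex of $\Ga$ is its cycle, so we have a surface satisfying (1)--(3).

The graph $\Ga$ has $Nm$ edges, so $\chi(\Ga)+Nm=|V(\Ga)|$. For each $i$, exactly $Nm_i$ of the cycles contain $d_i$. Hence $|V(\Ga)|\ge Nm_i$, which is (4).

Finally, pass to the orientation double cover. This doubles $N$ and $\chi(\Ga)$, and preserves (1)--(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $\Si$ be the compact orientable surface given by Proposition \ref{prop:surface}. Compose $\Si\to\Delta$ with a continuous map $\Delta\to\Om$ inducing the inclusion $H\le F$. By (1), the resulting map $f$ is $\pi_1$-injective on each component.

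Each $a_i$ is a face element, and $u$ is conjugate to $\gamma$. After a homotopy, the boundary circles above the $a_i$ therefore cover circles of $S$, with total degree $A=Nm$. The circles above $u$ cover the immersed loop $\gamma$, with total degree $N$. By Lemma \ref{lem:culler}, $\Si$ is now a surface $(\Ga',P')$ over $X_\gamma$. Let $\Ga'\to\bG\imto\Om$ be obtained by folding each component of $\Ga'$.

Condition (b) of Proposition \ref{prop:relative} holds by construction. If (a) failed, there would be a collision between two vertices of $P'_X$. The boundary loops at these vertices map to non-zero powers of one loop. By Lemma \ref{lem:periph}, some component of $\Si$ would be an annulus with both boundary circles in $P'_X$. This is impossible, since by (2) every component has a boundary circle above $u$.

So Proposition \ref{prop:relative} applies. Together with (4), it gives
$$
N\max_i m_i+|\kappa|Nm\;\le\;\chi(\Si)+(1-\kappa)Nm\;\le\;KN|\gamma| .
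$$
Dividing by $N$ proves the theorem.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

It remains to place a given element of $R$ in a subgroup that is freely generated by face elements. Call an unbranched complex over $X$ \emph{simply connected} if $\Ga$ is connected and the faces normally generate $\pi_1(\Ga)$.

\begin{lemma}\label{lem:free}
Suppose that no essential, unbranched, irreducible complex over $X$ is simply connected. Then every subgroup $H\le F$ generated by finitely many face elements has a basis of face elements.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be the generators. Choose a decomposition $H=H_1*\dots*H_k$ into as many non-trivial factors as possible, subject to each $g_i$ being conjugate in $H$ into a factor.

Fix $j$. Among the $H$-conjugates of the $g_i$ that lie in $H_j$, choose one from each $H_j$-conjugacy class, up to inversion. This gives a finite set $Q$ of face elements. The retraction $H\to H_j$ shows that $Q$ normally generates $H_j$; in particular $Q$ is non-empty. By the maximality of $k$, the group $H_j$ has no non-trivial free splitting in which every element of $Q$ is conjugate into a factor.

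Let $\Ga\imto\Om$ be the core graph of $H_j$. Each element of $Q$ is represented by a closed lift to $\Ga$ of a circle of $S$. Let $P$ be the union of these lifts. No two are freely homotopic, even after reversing orientation, so they are distinct components of $\Ga\times_\Om S$. Thus $(\Ga,P)$ is essential, unbranched and simply connected.

By the hypothesis, it is not irreducible. The only remaining possibility is that $Q$ has a single element and that this element generates $H_j$.
\end{proof}

\begin{lemma}\label{lem:noblob}
The hypothesis of Lemma \ref{lem:free} holds if $\rho_+(X)\le0$, and it holds if $X$ is diagrammatically reducible.
\end{lemma}

\begin{proof}
Let $Y=(\Ga,P)$ be essential, unbranched, irreducible and simply connected. Then $\tau=\chi(Y)\ge1$, so $\rho_+(X)>0$.

Next, at least two edges of $P$ lie above each edge of $\Ga$. Indeed, an edge with none above it would give a free splitting of $\pi_1(\Ga)$ relative to the faces. An edge with exactly one would give $\pi_1(\Ga)=H'*\grp{c}$, where $c$ is a face and all other faces are conjugate into $H'$. Both contradict irreducibility.

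Since there are no collisions, the edges of $P$ above one edge of $\Ga$ have distinct images in $S$. Now $Y$ lifts to $\widetilde X$. Its image is a finite subcomplex in which every edge occurs at least twice in the boundaries of the $2$-cells. This subcomplex does not collapse to a graph. By Theorem \ref{thm:corson}, $X$ is not diagrammatically reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a real $\kappa$ with $\sigma_+(X)\le\kappa<0$, and let $1\ne\gamma\in R$. Then $\gamma$ lies in a subgroup freely generated by finitely many face elements. In cases (1) and (2) this follows from Lemmas \ref{lem:free} and \ref{lem:noblob}. In case (3) it follows from Theorem \ref{thm:CL}.

By Theorem \ref{thm:ineq}, $\gamma$ is a product of at most $K|\gamma|/|\kappa|$ face elements. So $\pi_1(X)$ satisfies a linear isoperimetric inequality, and it is hyperbolic \cite[Chapter III.$\Gamma$.2]{BH}.
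\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduction}]
Let $X$ be a counterexample to Conjecture \ref{con:hyp}. By the preceding proof, the hypothesis of Lemma \ref{lem:free} fails for $X$. So there is an essential, unbranched, irreducible, simply connected complex $Y$ over $X$. A composition of essential maps is essential \cite[Section 3]{Wil}, and $Y\to X$ preserves area. Hence $\sigma_+(Y)\le\sigma_+(X)<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coeff}]
Since $r$ is not a proper power, its centralizer is $\grp r\le R$. The basis of $R$ in Theorem \ref{thm:CL} is thus indexed by $G_r$. The coefficients of $\gamma$ in $\ZZ G_r$ are its exponent sums in this basis.

Assume $\gamma\neq1$, and let $c_1,\dots,c_k$ be the basis elements that occur in it. As $\sigma_+(X_r)\le0$, we may apply Theorem \ref{thm:ineq} with $\kappa=0$. Replacing each $c_i$ by its conjugate $a_i$ does not change the exponent sums. So each of them has absolute value at most $\max_i m_i\le K|\gamma|$.
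\end{proof}

\end{document}
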